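\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\Near}{\mathrm{Near}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\up}[2]{\langle #1\rangle_{#2}}
\newcommand{\gt}[1]{\xrightarrow{#1}}

\begin{document}

\title{Equivalence of first-order grammars via counting levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Jan\v{c}ar's computable bound on
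the equivalence level of two non-bisimilar terms of a first-order grammar.
This bound implies S\'enizergues's decidability theorems for pushdown
automata. The global analysis of balanced plays is replaced by the counting
argument familiar from finite automata. The resulting bound is linear in
the size of the terms, instead of quadratic.
\end{abstract}

\section{Introduction}\label{sec:intro}

S\'enizergues proved that language equivalence of deterministic pushdown
automata is decidable~\cite{Sen01}. He then extended the result to
bisimilarity of pushdown automata (PDA) in which an $\varepsilon$-step never
competes with another step~\cite{Sen05}. Considerable effort has gone into
making these proofs shorter. Stirling reworked the deterministic
case~\cite{Sti01} and the case without $\varepsilon$-steps~\cite{Sti00}, and
Fu~\cite{Fu} proposed finite trees as certificates of strong bisimilarity.
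Jan\v{c}ar~\cite{Jan14,Jan21} proved the general result in the equivalent
setting of \emph{first-order grammars}, where states are terms and
transitions rewrite their roots.

The work closest to ours is~\cite{Jan21}. Its main theorem concerns the
\emph{equivalence level} $\el(T,U)$, the number of rounds for which Defender
can survive the bisimulation game from the terms $T,U$. It states that
non-bisimilar terms satisfy
\begin{equation}\label{eq:old}
\el(T,U)\leq c\cdot\big(\calE\cdot\size(T,U)+\size(T,U)^2\big),
\end{equation}
where $c$ and $\calE$ are computable from the grammar, and $c$ is elementary
in its size. We prove the stronger bound $\el(T,U)<\calE\cdot\size(T,U)$,
for a computable $\calE$, by a simpler argument.

\emph{Proof overview.}
The pairs from a finite set $X$ of states have fewer than $|X|$ different
finite equivalence levels, since each level refines a partition of $X$. This
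is Moore's argument for finite automata~\cite{Moo56}, and it does not need
$X$ to be closed under transitions. We surround each subterm of $T$ and $U$
with a bounded number of further terms, and so get a set $S^+$ of size at
most $\calE\cdot\size(T,U)$. We then show that \emph{every} number
$k\leq\el(T,U)$ is the level of a pair from $S^+$.

Suppose that $k$ is missing. An optimal play must then leave $S^+$ before
its level drops to $k$, so it cannot keep descending to subterms on both
sides. This yields a \emph{balanced pair}, i.e., two terms that differ from
one term, the \emph{pivot}, only near the root. Among the balanced pairs of
level at least $k$ whose pivot is close to a subterm of $T$ or $U$, we pick
one of least level, and we repeat the argument from there. The levels keep
decreasing, so no later pivot is close to such a subterm. Hence all the
pivots are built over the same few subterms, with slowly growing heights.
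Elimination of variables shows that such a sequence has bounded length, and
we choose $S^+$ so large that the bound is exceeded.

\emph{Further remarks on related research.}
Two tools are inherited. They are balancing, with a delay before the pivot
may change sides, and elimination of variables. Both go back
to~\cite{Sen01,Sen05} (see also~\cite{Sti01}), and we use and reprove the
versions for terms from~\cite{Jan14,Jan21}. The idea that a tentative value
of $\calE$ can certify itself also comes from~\cite{Jan21}.

What is new is the argument by a missing level. In~\cite{Jan21} a whole play
is transformed, its pivots are threaded on one path, and the result is cut
into sinking parts and crucial segments. Their numbers and lengths are then
estimated with the help of stair decompositions. Here we never measure the
play between two balancing steps, so none of this is needed.
Lemmas~\ref{lem:balance} and~\ref{lem:local} and
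Proposition~\ref{prop:main} below take the place of Sections~5 and~6
of~\cite{Jan21}, and a single numerical threshold takes the place of its
candidate bases. Nor do we need the Prover--Refuter games
of~\cite{Jan14}.

We do not analyse the growth of our constant. The decision problem is
Ackermann-complete~\cite{JS19}, even for PDA without
$\varepsilon$-steps~\cite{ZYLX20}. The upper bound in~\cite{JS19} imports
the proof of~\eqref{eq:old} from~\cite{Jan21}. Translations of PDA to
grammars can be found in~\cite{Jan14,JS19}.

\emph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and standard facts, and
Section~\ref{sec:main} states the theorem. Sections~\ref{sec:elim}
and~\ref{sec:balance} provide the two tools. Section~\ref{sec:missing}
contains the counting argument, and Section~\ref{sec:final} computes the
constant. No external result is used in the proof.

\section{Basic Notions and Tools}\label{sec:prelim}

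The setting is that of~\cite{Jan21}. The facts in this section are known,
and we include their proofs for completeness. We write $[i,j]$ for
$\{k\in\Nat\mid i\leq k\leq j\}$, and we put $\max\emptyset=0$.

\subparagraph*{Terms and substitutions.}
Let $\calN$ be a finite set of ranked \emph{nonterminals}, and let
$\Var=\{x_1,x_2,\dots\}$ be the set of \emph{variables}. A \emph{term} is a
finite or infinite ordered tree over $\calN\cup\Var$ that respects arities
(variables are leaves) and is \emph{regular}, i.e., has finitely many
distinct subterms. Terms are given by finite graphs. The \emph{children} of
$A(T_1,\dots,T_j)$ are $T_1,\dots,T_j$. A set of terms is \emph{closed} if
it contains the children of its members. The number of distinct subterms of
$T$ and $U$ together is $\size(T,U)$.

A \emph{substitution} $\sigma$ maps variables to terms and moves finitely
many of them. We write $E\sigma$ for its application to $E$, and
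$E\theta\sigma$ for $(E\theta)\sigma$. Substitutions act on sets of terms
elementwise.

\subparagraph*{First-order grammars.}
A \emph{grammar} $\calG=(\calN,\Sigma,\calR)$ has a finite set $\Sigma$ of
actions and a finite set $\calR$ of rules $A(\vec x)\gt{a}E$. Here
$\vec x=(x_1,\dots,x_j)$ for the arity $j$ of $A$, $a\in\Sigma$, and $E$ is
a finite term with variables among $\vec x$. Such a rule gives the
transitions $A(\vec x)\sigma\gt{a}E\sigma$ for all $\sigma$. Thus
$E\gt{a}E'$ implies $E\sigma\gt{a}E'\sigma$, and if $E$ is not a variable,
then every transition of $E\sigma$ arises in this way. We fix $\calG$ from
now on.

We omit actions when they do not matter, and write $\to^j$ for $j$
transitions. By $\Reach_j(X)$ we denote the set of terms reachable from
members of $X$ in at most $j$ transitions. It is finite if $X$ is, and it
involves no new variables. We drop the braces when $X$ is a singleton.

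\subparagraph*{Equivalence levels.}
All pairs of terms are related by $\sim_0$. A variable is related by
$\sim_{k+1}$ only to itself. For non-variables, $T\sim_{k+1}U$ means that
each $T\gt{a}T'$ has a response $U\gt{a}U'$ with $T'\sim_kU'$, and vice
versa. The relations ${\sim_0}\supseteq{\sim_1}\supseteq\cdots$ are
equivalences. As branching is finite, they are decidable uniformly in
$\calG$ and $k$, and their intersection is \emph{bisimilarity} $\sim$. (As
in~\cite{Jan21}, each variable behaves as if it had a loop with a private
action.)

We put $\el(T,U)=\omega$ if $T\sim U$, and otherwise $\el(T,U)$ is the
largest $k$ with $T\sim_kU$. We call it the \emph{level} of the pair. A
\emph{level of a set} $X$ is a number $k\in\Nat$ such that $k=\el(T,U)$ for
some $T,U\in X$. So $\omega$ is never a level of a set.

\begin{proposition}\label{prop:levels}
\hfill
\begin{enumerate}
\item If $\el(T,U)=k<\omega$ and $T\sim_{k+1}T'$, then $\el(T',U)=k$.
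\item If $0<\el(T,U)=k<\omega$, then $\el(T',U')=k-1$ for some $T\to T'$
and $U\to U'$.
\item If $T\sim_kU$ and $T\to^jT'$ with $j\leq k$, then $T'\sim_{k-j}U'$
for some $U\to^jU'$.
\item A finite nonempty set $X$ has fewer than $|X|$ levels.
\end{enumerate}
\end{proposition}
\begin{proof}
Point 1 holds since $\sim_k$ and $\sim_{k+1}$ are equivalences. In point 2,
some transition has no response within $\sim_k$, but it has one within
$\sim_{k-1}$. Point 3 follows by induction on $j$. For point 4, if $k$ is a
level of $X$, then $\sim_{k+1}$ has more classes on $X$ than $\sim_k$, and
the number of classes lies between $1$ and $|X|$.
\end{proof}

\begin{proposition}\label{prop:cong}
\hfill
\begin{enumerate}
\item If $E\sim_kF$, then $E\sigma\sim_kF\sigma$.
\item Let $x\sigma\sim_kx\sigma'$ for each variable $x$ with $E\to^*x$.
Then $E\sigma\sim_kE\sigma'$. If $E$ is not a variable, then even
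$E\sigma\sim_{k+1}E\sigma'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $k$. In point 1 with $k>0$, either $E=F$ or neither term
is a variable. In the latter case we apply $\sigma$ to the matching
transitions of $E$ and $F$.

Point 2 is trivial if $E$ is a variable. Otherwise we match
$E\sigma\gt{a}E'\sigma$ with $E\sigma'\gt{a}E'\sigma'$ for each
$E\gt{a}E'$. The term $E'$ inherits the assumption, so
$E'\sigma\sim_kE'\sigma'$. Indeed, this is immediate if $k=0$ or $E'$ is a
variable, and otherwise it is the claim for $k-1$.
\end{proof}

\subparagraph*{Finding and solving equations.}
A substitution can raise the level of a pair only by approximately
satisfying a nontrivial equation $x=H$.

\begin{lemma}\label{lem:find}
If $E\not\sim_{e+1}F$ and $E\sigma\sim_\ell F\sigma$, where $e<\ell$, then
$\Reach_e(\{E,F\})$ contains a variable $x$ and a term $H\neq x$ such that
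$x\sigma\sim_{\ell-e}H\sigma$.
\end{lemma}
\begin{proof}
We use induction on $e$. If $E$ or $F$ is a variable, take
$\{x,H\}=\{E,F\}$. Otherwise some transition, say $E\gt{a}E'$, has no
response from $F$ within $\sim_e$. Since $E\sigma\sim_\ell F\sigma$, there
is $F\gt{a}F'$ with $E'\sigma\sim_{\ell-1}F'\sigma$. Then $E'\not\sim_eF'$,
so $e>0$, and the induction hypothesis applies to $E',F',e-1,\ell-1$.
\end{proof}

For $H\neq x$, let $H'$ be obtained from a graph of $H$ by redirecting to
the root all arcs that enter $x$. Let $\theta_{x,H}$ map $x$ to $H'$ and fix
all other variables. Then $H'=H\theta_{x,H}$, and the variables of $H'$ are
those of $H$ other than $x$.

\begin{lemma}\label{lem:solve}
If $H\neq x$ and $x\sigma\sim_kH\sigma$, then
$E\sigma\sim_kE\theta_{x,H}\sigma$ for every term $E$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:cong}(2) it suffices to show
$x\sigma\sim_kH'\sigma$. If $H$ is a variable, then $H'=H$. Otherwise, let
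$x\sigma\sim_iH'\sigma$ for some $i<k$. The same proposition gives
$x\sigma\sim_{i+1}H\sigma\sim_{i+1}H\theta_{x,H}\sigma=H'\sigma$, and we
conclude by induction on $i$.
\end{proof}

\subparagraph*{Heights over a set.}
For a set $P$ of terms, the terms of \emph{height at most $h$ over $P$} are
given by
\[
\up{P}{0}=P,\qquad
\up{P}{h+1}=P\cup\{A(T_1,\dots,T_j)\mid A\in\calN\text{ of arity }j,\
T_1,\dots,T_j\in\up{P}{h}\}.
\]
These sets grow with $P$ and $h$, and
$\up{\up{P}{h}}{h'}\subseteq\up{P}{h+h'}$. If $V\subseteq\Var$ and
$V\sigma=P$, then $\up{V}{h}\sigma=\up{P}{h}$.

Fix $m\geq1$ bounding all arities, and $b\geq1$ such that $\up{\Var}{b}$
contains the right-hand sides of all rules. A transition from $T$ leads to a
term of height at most $b$ over the children of $T$. In particular,
\begin{equation}\label{eq:grow}
\text{if } T\in\up{P}{h}\smallsetminus P \text{ and } T\to T',
\text{ then } T'\in\up{P}{h+b}.
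\end{equation}

\subparagraph*{Short paths to children.}
We put $d=(b+1)^{m|\calN|}$.

\begin{proposition}\label{prop:short}
If $A(\vec x)\to^*x_i$, then $A(\vec x)\to^jx_i$ for some $j<d$.
\end{proposition}
\begin{proof}
Let $\lambda(A,i)$ be the least such $j$, where it exists. A shortest path
applies a rule $A(\vec x)\to E$ and then works its way down a branch of $E$,
which has at most $b$ edges. Passing from a node labelled $A'$ to its
$i'$-th child takes $\lambda(A',i')$ transitions. So each value of $\lambda$
is $1$ plus a sum of at most $b$ smaller values. By induction, the $\nu$-th
smallest value is at most $(b+1)^{\nu-1}$, and there are at most $m|\calN|$
values.
\end{proof}

\section{Main Result (A Linear Bound on Equivalence Levels)}\label{sec:main}

\begin{theorem}\label{th:main}
Given a grammar $\calG$, one can compute a number $\calE$ such that for all
(regular) terms $T,U$,
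\[
\text{if } T\not\sim U, \text{ then } \el(T,U)<\calE\cdot\size(T,U).
\]
\end{theorem}

In particular, the bound~\eqref{eq:old}, which is Theorem~7 of~\cite{Jan21},
holds with $c=1$. The linear order is optimal: with the rule
$A(x_1)\gt{a}x_1$, the pair $(A^k(x_1),A^{k+1}(x_1))$ has size $k+2$ and
level $k$. Testing $T\sim_kU$ for $k=\calE\cdot\size(T,U)$ gives the
decidability result.

\begin{corollary}
Bisimilarity of terms of first-order grammars is decidable.
\end{corollary}

\section{Bounding the Lengths of Sequences with a Common
Tail}\label{sec:elim}

We consider sequences of pairs $(E_j\sigma,F_j\sigma)$ with decreasing
levels. The ``tail'' $\sigma$ is arbitrary but the same for all $j$, and
$E_j,F_j$ come from prescribed finite sets. If the sequence is long, its
first pair yields an equation that removes one variable from all
sufficiently late pairs. This bounds the length independently of $\sigma$,
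as in~\cite[Section~4]{Jan21}. To keep the bound computable, we only look at
levels below a threshold $t$.

\subparagraph*{The bound.}
Let $t\in\Nat\cup\{\omega\}$, let $V\subseteq\Var$ be finite, and let
$\calT=(\calT_1,\calT_2,\dots)$ be a sequence of finite sets of terms with
variables in $V$. By recursion on $|V|$ we define
\begin{equation}\label{eq:beta}
\begin{aligned}
e&=\max\{k<t\mid k\text{ is a level of }\calT_1\},\\
\beta_t(V,\calT)&=e+1+\max_{x,H}\;
\beta_t\big(V\smallsetminus\{x\},\,
(\calT_{e+2}\theta_{x,H},\calT_{e+3}\theta_{x,H},\dots)\big),
\end{aligned}
\end{equation}
where $x$ ranges over $V$ and $H$ over the finite set
$\Reach_e(\calT_1)\smallsetminus\{x\}$.

\begin{lemma}\label{lem:elim}
Let $E_j,F_j\in\calT_j$ and $\ell_j=\el(E_j\sigma,F_j\sigma)$ for
$j\in[1,z]$. If $t>\ell_1>\ell_2>\cdots>\ell_z$, then
$z\leq\beta_t(V,\calT)$.
\end{lemma}
\begin{proof}
We use induction on $|V|$. We may assume $z>e+1$, so $\ell_1>e$. By
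Proposition~\ref{prop:cong}(1) we have $\el(E_1,F_1)\leq\ell_1<t$, and hence
$\el(E_1,F_1)\leq e$. Lemma~\ref{lem:find} gives $x\in V$ and
$H\in\Reach_e(\calT_1)\smallsetminus\{x\}$ with
$x\sigma\sim_{\ell_1-e}H\sigma$. (So this case does not arise for
$V=\emptyset$.)

For $j\in[e+2,z]$ we have $\ell_j<\ell_1-e$. By Lemma~\ref{lem:solve} and
Proposition~\ref{prop:levels}(1), the pair
$(E_j\theta_{x,H}\sigma,F_j\theta_{x,H}\sigma)$ still has level $\ell_j$.
There are $z-e-1$ such pairs, and the induction hypothesis bounds this
number by the maximum over $x,H$ in~\eqref{eq:beta}.
\end{proof}

\section{Plays and One Balancing Step}\label{sec:balance}

While both sides of a play keep moving to children, the play stays near the
subterms of its first pair. If one side fails to do so for $d$ steps, then
its children can be replaced by terms reachable from the other side, and we
get a balanced pair. A missing level forces this to happen.

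\subparagraph*{Neighbourhoods and balanced pairs.}
Let $\Near_j(X)$ be the set of terms obtained from members of $X$ by at most
$j$ transitions, interleaved with any number of moves from a term to one of
its children. This set is closed, it contains $\Reach_j(X)$, and
$\Near_i(\Near_j(X))=\Near_{i+j}(X)$. We put
\[
q=db,\qquad r=(q+1)d.
\]
A pair $(T,U)$ is \emph{balanced with pivot $W$} if
$T\in\up{\Reach_d(W)}{q}$ and $U\in\Reach_d(W)$.

\begin{lemma}\label{lem:balance}
Let $X$ be closed, $T\in\up{X}{q}$, $U\in X$, and
$k\leq\ell=\el(T,U)<\omega$. If $k$ is not a level of $\Near_r(\{T,U\})$,
then there is a balanced pair with pivot in $\Near_r(X)$ and level in
$[k,\ell-1]$.
\end{lemma}
\begin{proof}
Let $p=\ell-k$. By Proposition~\ref{prop:levels}(2) there is a \emph{play},
i.e., two paths
\[
T=T_0\to T_1\to\cdots\to T_p,\qquad U=U_0\to U_1\to\cdots\to U_p
\]
with $\el(T_i,U_i)=\ell-i$ for all $i$. The left side \emph{stalls at $i$}
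if $i+d\leq p$ and none of $T_{i+1},\dots,T_{i+d}$ is a child of $T_i$. The
definition for the right side is symmetric.

\medskip\noindent
\emph{(a) If one side stalls at $i$, then there is a balanced pair of level
$\ell-i-d$ whose pivot is the $i$-th term of the other side.}

Say that the left side stalls, and write $T_i=A(\vec x)\sigma$. As no child
of $T_i$ is reached, the next $d$ transitions are the $\sigma$-instance of a
path $A(\vec x)\to^dE$. Thus $T_{i+d}=E\sigma$, and $E$ has height at most
$db=q$ over the variables $\vec x$, by the choice of $b$
and~\eqref{eq:grow}.

Let $x$ be a variable with $A(\vec x)\to^*x$. By
Proposition~\ref{prop:short}, $T_i$ reaches $x\sigma$ in fewer than $d$
transitions. Since $\el(T_i,U_i)=\ell-i\geq d$,
Proposition~\ref{prop:levels}(3) lets us choose $x\sigma'\in\Reach_d(U_i)$
with $x\sigma\sim_{\ell-i-d+1}x\sigma'$. For the remaining $x$ in $\vec x$
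we put $x\sigma'=U_i$. Proposition~\ref{prop:cong}(2) gives
$E\sigma\sim_{\ell-i-d+1}E\sigma'$. By Proposition~\ref{prop:levels}(1), the
pair $(E\sigma',U_{i+d})$ has level $\ell-i-d$, and it is balanced with
pivot $U_i$.

\medskip\noindent
\emph{(b) Let $i_0\leq i\leq p$. If the left side stalls nowhere in
$[i_0,i-1]$, then $T_i$ is reachable in fewer than $d$ transitions from a
subterm of $T_{i_0}$ at depth at least $\lfloor(i-i_0)/d\rfloor$. The same
holds on the right.}

Start at $j=i_0$. As long as $j+d\leq i$, jump to a position in $[j+1,j+d]$
that carries a child of $T_j$. We stop fewer than $d$ positions before $i$,
after at least $\lfloor(i-i_0)/d\rfloor$ jumps.

\medskip
Now let $i$ be the least position such that the left side stalls at $i$, or
$i\geq qd$ and the right side stalls at $i$. If there is none, put $i=p$. We
have
\[
T_i\in\Near_d(T),\qquad U_i\in\Near_r(U),\qquad
\text{and}\quad T_i\in\Near_d(X)\ \text{ if } i\geq qd.
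\]
The claims on $T_i$ follow from (b) with $i_0=0$, since the subterms of $T$
at depth at least $q$ lie in $X$. The claim on $U_i$ is trivial for $i<qd$,
and otherwise it follows from (b) with $i_0=qd$.

If $i=p$, then $k=\el(T_p,U_p)$ is a level of $\Near_r(\{T,U\})$, which was
excluded. So (a) applies, and $\ell-i-d\in[k,\ell-1]$. The pivot is $U_i$,
or it is $T_i$ and $i\geq qd$. In both cases it lies in $\Near_r(X)$.
\end{proof}

\section{Analysis of a Missing Level}\label{sec:missing}

Let $S$ be the set of subterms of the initial pair. When
Lemma~\ref{lem:balance} is iterated, each new pivot is either built over the
same members of $S$ as the previous one, or it has small height over some
member of $S$ and its children. A minimal choice of the first pair rules out
the second option, and Lemma~\ref{lem:elim} rules out a long run of the
first.

\subparagraph*{Locating the pivots.}
Let $D_i(Z)$ be the set of subterms occurring in $Z$ at depth at most $i$.
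Thus $D_1(Z)$ consists of $Z$ and its children. We put
\[
g=(r+d)b,\qquad n=(m+1)^{d+1},
\]
and note that $g\geq2q$ and $|D_{d+1}(Z)|\leq n$.

\begin{lemma}\label{lem:local}
\hfill
\begin{enumerate}
\item Both terms of a balanced pair with pivot $W\in\up{D_1(Z)}{h}$ lie in
$\up{D_{d+1}(Z)}{h+g}$.
\item If $S$ is closed and $P\subseteq S$, then
$\Near_{r+d}(\up{P}{h})\subseteq
\up{P}{h+g}\cup\bigcup_{Y\in S}\up{D_1(Y)}{g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A term in $\up{D_i(Z)}{h'}$ has its children in $\up{D_{i+1}(Z)}{h'}$,
so its transitions lead into $\up{D_{i+1}(Z)}{h'+b}$. Hence
$\Reach_d(W)\subseteq\up{D_{d+1}(Z)}{h+q}$. Both terms of the pair have
height at most $q$ over this set.

2. Consider a sequence of moves to children and at most $r+d$ transitions,
starting in $\up{P}{h}$. If it never meets $S$, then it never meets $P$, and
by~\eqref{eq:grow} it ends in $\up{P}{h+g}$. Otherwise let $Y$ be its last
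term in $S$. If the sequence ends there, we are done. If not, the next move
is a transition, since $S$ is closed, and it leads into $\up{D_1(Y)}{b}$.
The rest of the sequence avoids $S\supseteq D_1(Y)$, so
by~\eqref{eq:grow} it ends in $\up{D_1(Y)}{g}$.
\end{proof}

\subparagraph*{No level is missing.}
From now on we fix $V=\{x_1,\dots,x_n\}$ and $\calT_j=\up{V}{(j+1)g}$, and
we define
\begin{equation}\label{eq:Et}
\beta_t=\beta_t(V,\calT),\qquad \calE_t=\big|\up{V}{(\beta_t+2)g}\big|.
\end{equation}

\begin{proposition}\label{prop:main}
If $\el(T,U)\leq t<\omega$, then $\el(T,U)<\calE_t\cdot\size(T,U)$.
\end{proposition}
\begin{proof}
Let $\ell=\el(T,U)$, let $S$ be the set of subterms of $T$ and $U$, and put
\[
S^+=\bigcup_{Z\in S}\up{D_{d+1}(Z)}{(\beta_t+2)g}.
\]
For each $Z\in S$ choose $\sigma_Z$ with $V\sigma_Z=D_{d+1}(Z)$. Then
$\up{D_{d+1}(Z)}{h}=\up{V}{h}\sigma_Z$ for all $h$, so
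$|S^+|\leq\calE_t\cdot\size(T,U)$. By Proposition~\ref{prop:levels}(4), it
suffices to show that every $k\in[0,\ell]$ is a level of $S^+$. Suppose that
some such $k$ is not.

For $Z\in S$ and $j\geq1$, a \emph{$(Z,j)$-pair} is a balanced pair with
pivot in $\up{D_1(Z)}{jg}$ and level in $[k,\ell-1]$. By
Lemma~\ref{lem:local}(1), both of its terms lie in
\begin{equation}\label{eq:where}
\up{D_{d+1}(Z)}{(j+1)g}=\calT_j\sigma_Z.
\end{equation}

The set $S$ is the union of the sets $D_1(Y)$, $Y\in S$. Applying
Lemma~\ref{lem:local}(2) to each of them, with $h=0$, gives
$\Near_r(S)\subseteq\bigcup_{Y\in S}\up{D_1(Y)}{g}\subseteq S^+$. So
Lemma~\ref{lem:balance} applies to $(T,U)$ with $X=S$, and yields a
$(Y,1)$-pair for some $Y\in S$. Among all $(Y,1)$-pairs, for all $Y\in S$,
choose a pair $(T_1,U_1)$ of \emph{least level}. Say that it is a
$(Z,1)$-pair.

We construct $(Z,j)$-pairs $(T_j,U_j)$ for $j\in[1,\beta_t+1]$, with
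strictly decreasing levels. Let $(T_j,U_j)$ be given, with $j\leq\beta_t$
and pivot $W\in\up{D_1(Z)}{jg}$. By~\eqref{eq:where} and
Lemma~\ref{lem:local}(2) we have $\Near_r(\{T_j,U_j\})\subseteq S^+$. So
Lemma~\ref{lem:balance} applies to $(T_j,U_j)$ with $X=\Near_d(W)$. It
yields a balanced pair $(T_{j+1},U_{j+1})$ of smaller level, still at least
$k$. By Lemma~\ref{lem:local}(2), its pivot lies in
\[
\Near_{r+d}(W)\subseteq
\up{D_1(Z)}{(j+1)g}\cup\bigcup_{Y\in S}\up{D_1(Y)}{g}.
\]
The pivot lies in no $\up{D_1(Y)}{g}$, as we would then have a $(Y,1)$-pair
of smaller level than $(T_1,U_1)$. Hence the new pair is a $(Z,j+1)$-pair.

By~\eqref{eq:where} we can write $(T_j,U_j)=(E_j\sigma_Z,F_j\sigma_Z)$ with
$E_j,F_j\in\calT_j$. These $\beta_t+1$ pairs have strictly decreasing
levels, all less than $\ell\leq t$. This contradicts Lemma~\ref{lem:elim}.
\end{proof}

\section{Completing the Proof of Theorem~\ref{th:main}}\label{sec:final}

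It remains to remove the threshold. The number $\calE_t$ depends on the
levels of finitely many pairs, and it is constant for large $t$. Applying
Proposition~\ref{prop:main} to those pairs tells us when $t$ is large
enough.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $t\in\Nat\cup\{\omega\}$, the evaluation of $\beta_t$
by~\eqref{eq:beta} is a finite tree of recursive calls. Each call
\emph{inspects} one finite set, the first in its sequence, to find its
largest level below $t$. This is the only use of $t$. Hence, by induction
along the tree:
\begin{itemize}
\item[$(*)$] Let $t\leq t'$, and take the evaluation for either of these
thresholds. If no set that it inspects has a level $k$ with $t\leq k<t'$,
then the two evaluations are identical.
\end{itemize}
Let $s_t$ be the maximum of $\size(E,F)$ over all $E,F$ from a common set
inspected for $t$. For finite $t$ we can compute $\calE_t$ and $s_t$, since
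the relations $\sim_k$ are decidable.

The algorithm searches for the least $t\in\Nat$ such that
\[
t\geq\calE_t\cdot s_t,
\]
and it returns $\calE=\calE_t$. It terminates: the sets inspected for
$\omega$ have finitely many levels, so $(*)$ gives
$\calE_t\cdot s_t=\calE_\omega\cdot s_\omega$ for all sufficiently large
$t$.

Let $t$ be the number found. We claim that no set inspected for $t$ has a
level $t'\geq t$. Otherwise take the least such $t'$, and let $E,F$ from an
inspected set satisfy $\el(E,F)=t'$. By $(*)$ we have $\calE_{t'}=\calE_t$.
Proposition~\ref{prop:main}, with the threshold $t'$, gives the
contradiction
\[
t'<\calE_{t'}\cdot\size(E,F)\leq\calE_t\cdot s_t\leq t.
\]
By the claim and $(*)$, we have $\calE_{t'}=\calE$ for all $t'\geq t$. For
any $T\not\sim U$, Proposition~\ref{prop:main} with the threshold
$\max\{t,\el(T,U)\}$ now gives $\el(T,U)<\calE\cdot\size(T,U)$.
\end{proof}

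\end{document}
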